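\documentclass[11pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage[algoruled,vlined,linesnumbered]{algorithm2e}
\SetKwInOut{Input}{Input}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\klob}{{\sc $k$-Leaf Out-Branching}}
\newcommand{\klot}{{\sc $k$-Leaf Out-Tree}}
\newcommand{\lot}{\ell}
\newcommand{\lob}{\ell_s}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\proof}{\noindent{\bf Proof: }}
\newcommand{\QED}{\mbox{}\hspace*{\fill}{$\Box$}\medskip}

\title{Short Proofs for Directed Max-Leaf Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\lot(D)$ be the largest number of leaves in an out-tree of a digraph $D$, and $\lob(D)$ the largest number in a spanning out-tree, or out-branching. Bonsma and Dorn proved that $\lot(D)\leq 3\lob(D)$ if every arc of $D$ lies in an out-branching. We give a short proof of this theorem from first principles.

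We also give short, mutually independent proofs for the other two results of their paper. For an $n$-vertex digraph of minimum in-degree 3 with an out-branching, we obtain $\lot(D)>\sqrt{n/8}$, where they had $\lot(D)\geq \sqrt{n}/4$. For deciding $\lot(D)\geq k$ and $\lob(D)\geq k$, we shorten the analysis of the $4^k\cdot n^{O(1)}$ method of Kneis, Langer and Rossmanith to one exchange argument and one count. Finally, we show that the factor 3 cannot be lowered below $8/3$, although $5/2$ had been expected.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In a connected undirected graph, any subtree can be grown into a spanning tree without losing leaves. For directed graphs this fails, because the root of the subtree may be unable to reach the other vertices. Much of the difficulty of directed max-leaf problems comes from this difference.

An {\em out-tree} of a digraph $D$ is a rooted subtree whose arcs all point away from the root, and it is an {\em out-branching} if it contains every vertex. Its {\em leaves} are its vertices of out-degree 0. Write $\lot(D)$ for the largest number of leaves in an out-tree, and $\lob(D)$ for the largest number in an out-branching. The problems \klot\ and \klob\ ask whether $\lot(D)\geq k$ and whether $\lob(D)\geq k$. We always use $n$ for the number of vertices.

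In general $\lot(D)/\lob(D)$ is unbounded. Call an arc {\em useless} if no out-branching contains it. The main theorem of Bonsma and Dorn~\cite{BD}, on which their algorithm for \klob\ rests, says that such arcs are the only obstacle: without them, $\lot(D)\leq 3\lob(D)$. We know of no proof other than the original one.

\medskip
{\em We give a short proof of this theorem, with the same constant (Theorem~\ref{thm:ratio}).}
\medskip

The second bound in~\cite{BD} concerns digraphs of minimum in-degree 3 and oriented graphs of minimum in-degree 2. For strongly connected digraphs of either kind, Alon, Fomin, Gutin, Krivelevich and Saurabh~\cite{AFGKS} had found out-branchings with $\Omega(n^{1/3})$ leaves, and examples with $\lob(D)=O(\sqrt n)$. Bonsma and Dorn closed the gap by proving $\lot(D)\geq\sqrt n/4$ whenever an out-branching exists. They deduced $\lob(D)\geq\sqrt n/4$ for strongly connected digraphs, and $\lob(D)\geq \sqrt n/12$ in the absence of useless arcs.

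\medskip
{\em We give a short proof of these three inequalities, with the better bounds $\sqrt{n/8}$, $\sqrt{n/8}$ and $\sqrt{n/24}$ (Theorem~\ref{thm:sqrt} and Corollary~\ref{cor:sqrt}).}
\medskip

On the algorithmic side, \cite{BD} solves both decision problems in time $2^{O(k\log k)}\cdot n^{O(1)}$ by dynamic programming on a tree decomposition. Kneis, Langer and Rossmanith~\cite{KLR} soon found a much simpler branching algorithm with running time $4^k\cdot n^{O(1)}$. Daligault, Gutin, Kim and Yeo~\cite{DGKY} lowered the base to $3.72$, and a conditional subexponential algorithm for \klob\ appears in~\cite{KPSXZ}.

\medskip
{\em We give a version of the $4^k$ algorithm with a shorter correctness proof (Theorem~\ref{thm:alg}).}

\paragraph{Overview of the techniques}
To prove $\lot(D)\leq 3\lob(D)$, Bonsma and Dorn take an out-tree $T$ and a dipath to its root that meets as few leaves of $T$ as possible. They sort the leaves into three classes and treat each class separately. The hardest case performs arc exchanges along the dipath, and needs two further claims to show that the exchanges do not interfere.

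We keep their dipath, their observation that the leaves off it can be retained, and their idea of measuring distance by counting leaves. But we measure the distance to {\em every} vertex, starting from the root of an out-branching, and we classify the resulting levels instead of the leaves. Their second case then becomes a single inequality. In place of the third, each level with only one leaf of $T$ supplies one new leaf. Cut vertices separate these new leaves, so no arcs have to be exchanged. Gutin, Reidl and Wahlstr\"om~\cite{GRW} also use chains of cut vertices to move the root of an out-tree, for a different problem.

The proof of the square root bound in~\cite{BD} modifies a long path in stages, maintains invariants, and charges colored vertices to leaves. We instead find a spanning out-forest with few components and $n/4$ leaves in one pass. Two ingredients are borrowed. One is the arc exchange of~\cite{AFGKS}. The other comes from the work of Daligault and Thomass\'e~\cite{DT} on rooted 2-connected digraphs: order a tree from left to right or from right to left, and then select leaves in the resulting acyclic digraph. What we add is the auxiliary forest to which this is applied, and a 2-coloring that selects the leaves.

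The algorithm is in substance that of~\cite{KLR}. Growing a search tree, guessing its leaves, and never guessing at an only child are their ideas. Our contribution is the analysis, in which one maximal choice and one count replace the recursion over labeled trees, the path-following step and the progress measure.

Section~\ref{sec:prelim} fixes terminology and proves two standard facts. Sections~\ref{sec:alg}, \ref{sec:ratio} and~\ref{sec:bound} treat the algorithm, the factor 3 and the square root bound. The three theorems depend only on Section~\ref{sec:prelim}, and no outside result is used. In Section~\ref{sec:disc} we discuss the best possible factor.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{General definitions}
Digraphs are finite and have no loops or parallel arcs. An {\em oriented graph} is a digraph with no cycle of length 2. An arc $(u,v)$ has {\em tail} $u$ and {\em head} $v$. It {\em leaves} a vertex set $U$ if $u\in U$ and $v\notin U$. A {\em $(u,v)$-dipath} is a directed path from $u$ to $v$, and $u$ {\em reaches} $v$ if there is one. Whenever $\lob(D)$ appears, $D$ is assumed to have an out-branching, as in~\cite{BD}.

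\paragraph{Out-trees and out-forests}
An {\em out-forest} is a union of vertex-disjoint out-trees. The words parent, child, sibling, ancestor and descendant have their usual meaning. A vertex is its own ancestor and descendant, but not a {\em proper} one. Two vertices are {\em incomparable} if neither is an ancestor of the other. A {\em branch vertex} is a vertex with at least two children.

\begin{propo}
\label{propo:count}
An out-tree with $p$ leaves has at most $p-1$ branch vertices, and at most $2p-2$ of its vertices have a sibling.
\end{propo}
\proof
Let $d(v)$ be the number of children of $v$. Counting arcs gives $\sum (d(v)-1)=p-1$, where the sum is over the branch vertices. Each of these satisfies $1\leq d(v)-1$ and $d(v)\leq 2(d(v)-1)$.
\QED

\begin{propo}
\label{propo:extend}
Suppose that $r$ reaches every vertex of $D$, and let $X\subseteq V(D)$. If for every $x\in X$ some $(r,x)$-dipath contains no other vertex of $X$, then $\lob(D)\geq |X|$. In particular, no out-tree with root $r$ has more than $\lob(D)$ leaves.
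\end{propo}
\proof
After all arcs with tail in $X$ are deleted, $r$ still reaches every vertex of $X$. So some out-tree with root $r$ has all of $X$ among its leaves. As long as this tree is not spanning, add an arc that leaves its vertex set. Each addition creates one leaf and destroys at most one.
\QED

\section{One FPT Algorithm for Both Problems}
\label{sec:alg}

Fix an order of the vertices, and assume $k\geq 2$, since the other cases are trivial. A {\em search from $r$} maintains an out-tree $T$ and a queue, both initially consisting of $r$ alone. It repeatedly removes the first vertex $v$ from the queue and either skips or scans it. {\em Skipping} $v$ does nothing. {\em Scanning} $v$ takes the out-neighbors of $v$ outside $T$ in the fixed order, makes them children of $v$, and appends them to the queue. Algorithm~\ref{alg:main} tries all ways of skipping vertices that have a sibling.

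\begin{algorithm}[ht]
\DontPrintSemicolon
\Input{A digraph $D$ and an integer $k\geq 2$.}
Let $S=V(D)$ for \klot. For \klob, let $S$ be the set of vertices that reach all of $V(D)$.\;
\For{every $r\in S$ and every string $\beta\in\{0,1\}^{2k}$}{
Run a search from $r$. When the removed vertex has a sibling in $T$, read the next bit of $\beta$ and skip the vertex if the bit is 1. In all other cases scan it.\;
As soon as $T$ has at least $k$ leaves, return YES.\;
}
Return NO.\;
\caption{Deciding \klot\ and \klob.}
\label{alg:main}
\end{algorithm}

\begin{thm}
\label{thm:alg}
Algorithm~\ref{alg:main} decides \klot\ and \klob\ in time $4^k\cdot n^{O(1)}$.
\end{thm}
\proof
Bits are read only while $T$ has fewer than $k$ leaves, and only at vertices with a sibling. So $\beta$ never runs out (Proposition~\ref{propo:count}). The time bound is clear, and the answer YES is always correct (Proposition~\ref{propo:extend}).

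Conversely, suppose that some out-tree with root $r\in S$ has at least $k$ leaves. For $X\subseteq V(D)$, let $T_X$ be the final tree of the search from $r$ that skips a vertex exactly when it lies in $X$. If $X$ is the leaf set of the given out-tree, then every vertex of $X$ is a leaf of $T_X$. So we can choose an inclusion-maximal $X$ for which $T_X$ has at least $k$ leaves. Note that $r\notin X$.

Suppose that a skipped vertex $x$ is the only child of a vertex $v$ in $T_X$. Then $v\notin X$, and $T_X-x$ has as many leaves as $T_X$. If we skip $v$ as well, then $x$ is attached later or not at all. Since $x$ is never scanned, this affects no other vertex. Hence $T_{X\cup\{v\}}$ is $T_X-x$, possibly with $x$ attached elsewhere, and it has at least $k$ leaves. This contradicts the choice of $X$.

So every skipped vertex has a sibling. For a suitable $\beta$ the algorithm therefore follows the search for $T_X$ until it returns YES.
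\QED

\section{From Out-Trees to Leafy Out-Branchings}
\label{sec:ratio}

We now prove the main theorem of~\cite{BD}.

\begin{thm}
\label{thm:ratio}
If $D$ has no useless arcs, then $\lot(D)\leq 3\lob(D)$.
\end{thm}
\proof
Let $T$ be an out-tree with root $r$ and leaf set $L$, where $|L|=\lot(D)$. We may assume $|L|\geq 2$, so $r\notin L$. Let $r_0$ be the root of an out-branching. If $r$ reaches $r_0$, then $\lob(D)\geq|L|$ by Proposition~\ref{propo:extend}. So assume that no vertex of $T$ reaches $r_0$. Then
\begin{equation}
\label{eq:avoid}
\text{for every arc $(t,h)$ of $T$, some $(r_0,t)$-dipath avoids $h$.}
\end{equation}
Indeed, take an out-branching containing $(t,h)$, with root $r_1$. Its $(r_1,t)$-dipath avoids $h$. So does any $(r_0,r_1)$-dipath, because $r_1$ reaches $r_0$ and $h$ does not.

Define the {\em level} $\lev(v)$ of a vertex $v$ as the least number of vertices of $L\setminus\{v\}$ on an $(r_0,v)$-dipath, and let $U_i=\{v:\lev(v)\leq i\}$. Along an arc the level rises by at most one, and it can rise only if the tail is in $L$. Hence
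\begin{equation}
\label{eq:exit}
\text{the tail of every arc leaving $U_i$ is a vertex of $L$ on level $i$.}
\end{equation}
Let $m=\lev(r)$. For $0\leq i<m$ we have $r_0\in U_i$ and $r\notin U_i$, so level $i$ contains a vertex of $L$. Let $I$ be the set of those levels $i<m$ that contain exactly one. Then $|L|\geq 2m-|I|$, or equivalently
\[
|L|\leq 2(|L|-m)+|I|.
\]
It remains to show that $|L|-m$ and $|I|$ are both at most $\lob(D)$.

\medskip\noindent
{\em Bounding $|L|-m$.}
Take an $(r_0,r)$-dipath $P$ with exactly $m$ vertices of $L$. We can reach any $x\in L\setminus V(P)$ by following $P$ and then $T$, and this meets no other vertex of $L\setminus V(P)$. Proposition~\ref{propo:extend} gives $\lob(D)\geq |L|-m$.

\medskip\noindent
{\em Bounding $|I|$.}
For $i\in I$, let $c_i$ be the vertex of $L$ on level $i$. By~(\ref{eq:exit}), a dipath can leave $U_i$ only from $c_i$. The $(r,c_i)$-dipath in $T$ meets $L$ only at its end, so the level never rises along it, and falls from $m$ to $i$. It thus contains an arc $(t_i,h_i)$ with $\lev(t_i)>i=\lev(h_i)$. Follow the $(r_0,t_i)$-dipath given by~(\ref{eq:avoid}) until it is about to leave $U_i$ for the first time. This yields
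\[
\text{an $(r_0,c_i)$-dipath $Q_i$ that lies in $U_i$ and avoids $h_i$.}
\]

The vertices $h_i$ lie on different levels. We apply Proposition~\ref{propo:extend} to $X=\{h_i:i\in I\}$. Fix $j\in I$ and start with an $(r_0,h_j)$-dipath that attains $\lev(h_j)$. It lies in $U_j$, so it avoids every $h_i$ with $i>j$. Now go through the $i\in I$ with $i<j$ in decreasing order. The last vertex of the current dipath in $U_i$ is $c_i$. Replace the part up to $c_i$ by $Q_i$. The new dipath avoids $h_i$, and all added vertices lie in $U_i$, so no vertex of $X$ on a higher level is added. The final dipath meets $X$ only in $h_j$. Hence $\lob(D)\geq |I|$.
\QED

\section{Lower Bounds in Terms of the Number of Vertices}
\label{sec:bound}

The bounds of this section all follow from one lemma, which we prove after deriving them.

\begin{lemma}
\label{lem:forest}
Let $D$ be a digraph on $n$ vertices with an out-branching. Suppose that all in-degrees are at least 3, or that $D$ is oriented and all in-degrees are at least 2. Then $D$ has a spanning out-forest with fewer than $2\lob(D)$ components and at least $n/4$ leaves.
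\end{lemma}

\begin{thm}
\label{thm:sqrt}
If $D$ is as in Lemma~\ref{lem:forest}, then $n<8\,\lob(D)\,\lot(D)$. In particular $\lot(D)>\sqrt{n/8}$.
\end{thm}
\proof
Each component of the out-forest has at most $\lot(D)$ leaves, and $\lob(D)\leq\lot(D)$.
\QED

A strongly connected digraph has $\lot(D)=\lob(D)$ by Proposition~\ref{propo:extend}. Together with Theorem~\ref{thm:ratio}, this gives the following.

\begin{cor}
\label{cor:sqrt}
Let $D$ be as in Lemma~\ref{lem:forest}.
\begin{itemize}
\item If $D$ is strongly connected, then $\lob(D)>\sqrt{n/8}$.
\item If $D$ has no useless arcs, then $\lob(D)>\sqrt{n/24}$.
\end{itemize}
\end{cor}

\noindent
{\bf Proof of Lemma~\ref{lem:forest}:}
Let $B$ be an out-branching with $\lob(D)$ leaves, and let $K$ consist of its leaves and branch vertices. Then $|K|<2\lob(D)$ by Proposition~\ref{propo:count}. Every $v\notin K$ has a unique child $v^+$ in $B$, and the map $v\mapsto v^+$ is injective.

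\medskip\noindent
{\em An auxiliary forest.}
We claim that every $v\notin K$ has an in-neighbor $f(v)$ such that
\begin{equation}
\label{eq:f}
\text{$f(v)\in K$, or $f(v)$ is a proper descendant of $v^+$ in $B$.}
\end{equation}
If $v$ has a parent in $K$, take that parent. Otherwise use the degree assumption to pick an in-neighbor $u$ that is neither $v^+$ nor the parent of $v$. If $u$ violates~(\ref{eq:f}), then $u$ is neither a leaf nor a descendant of $v$. In particular $v$ has a parent, whose only child is $v$. Moving $v$ from this parent to $u$ gives an out-branching with one more leaf, which is impossible. So we can take $f(v)=u$.

By~(\ref{eq:f}), the sequence $v,f(v),f(f(v)),\ldots$ descends in $B$ until it hits $K$. So the arcs $(f(v),v)$ form a spanning out-forest $F$ with root set $K$. Moreover, every proper $F$-ancestor of a vertex $v\notin K$ lies in $K$ or is a proper $B$-descendant of $v^+$.

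Call $v$ {\em regular} if $v\notin K$ and $v^+\notin K$. At least $n-2|K|$ vertices are regular. For regular $v$, the description of the ancestors, applied to $v$ and to $v^+$, shows that these two vertices are incomparable in $F$.

\medskip\noindent
{\em An order.}
List the vertices of $F$ in preorder, one tree after another. Make a second such list, reversing the order of the trees and the order of the children of each vertex. In both lists $f(w)$ precedes $w$, while incomparable vertices appear in opposite orders. So in one list, which we now fix, $v$ precedes $v^+$ for at least $n/2-|K|$ regular vertices $v$. Call these vertices $v^+$ {\em good}, and call all other vertices outside $K$ {\em bad}. At most $n/2$ vertices are bad. Hence the set
\[
Y=V(D)\setminus\{f(w): w\text{ is bad}\}
\]
has at least $n/2$ elements.

\medskip\noindent
{\em A coloring.}
Color the vertices with two colors so that every regular $v$ differs from $f(v^+)$. By~(\ref{eq:f}) this can be done greedily: color $K$ first, and then the other vertices from the bottom of $B$ upwards. Let $X$ be the larger color class within $Y$, so $|X|\geq n/4$.

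Every $w\notin K$ now has an in-neighbor outside $X$ that precedes it in the list. If $w$ is bad, take $f(w)$. If $w=v^+$ is good, then $v$ and $f(w)$ both precede $w$ and have different colors, so one of them is outside $X$. Choose such an in-neighbor as the parent of each $w\notin K$. The result is a spanning out-forest with root set $K$ in which every vertex of $X$ is a leaf.
\QED

\section{Discussion}
\label{sec:disc}

How far can the factor 3 in Theorem~\ref{thm:ratio} be lowered? Bonsma and Dorn~\cite{BD} give digraphs with ratio $5/2$ and expect this to be the worst case. The following example shows that it is not.

Take vertices $r_0$ and $r$, and $k$ blocks, each with ten vertices $a,a',h,b,b',c,x,g,y,z$. The {\em entrance} $e$ of a block is the vertex $z$ of the previous block, or $r_0$ for the first block. For each block add the four dipaths
\[
e,a,a',h,c\qquad\quad e,b,b',c\qquad\quad c,x,g,z\qquad\quad c,y,z,
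\]
the arcs $(h,a')$ and $(r,g)$, and arcs from $g$ to each of $a,h,b,b',x,y$. Finally, add an arc from the last $z$ to $r$. Call this digraph $D_k$.

\begin{propo}
The digraph $D_k$ has no useless arcs, and $\lot(D_k)\geq 8k$, while $\lob(D_k)\leq 3k+1$.
\end{propo}
\proof
A dipath starting at $r_0$ extends to an out-branching, so for the first statement it suffices to put every arc on such a dipath. This is clear for the four dipaths of each block and for the arc into $r$. For $(r,g)$ and $(g,x)$, go to $r$ through all the vertices $y$, and then to $g$. For the arcs from $g$ to $a,h,b,b',y$, go from $e$ to $c$ by a route that avoids the head, and then through $x$ to $g$. For $(h,a')$, use $e,b,b',c,x,g,h,a'$.

The arcs with tail $r$, $g$ or $h$ form an out-tree with eight leaves in every block.

Now consider an out-branching, whose root must be $r_0$. In each block its $(r_0,r)$-dipath contains $c$, $z$, at least one of $x$ and $y$, and either all of $a,a',h$ or both of $b,b'$. So at most one of $c,z,x,y$ is a leaf. Since $a$ or $h$ is the parent of $a'$, at most two of $a,a',h,b,b'$ are leaves. If $g$ is a leaf, then the arcs $(a',h)$, $(a,a')$ and $(b,b')$ are forced, and $h$ or $b'$ is the parent of $c$, so at most one of these five vertices is a leaf. Thus each block has at most three leaves, and the only other possible leaf is $r$.
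\QED

The ratio $\lot(D_k)/\lob(D_k)$ therefore exceeds $5/2$ for $k\geq 6$, and the best constant in Theorem~\ref{thm:ratio} lies between $8/3$ and $3$. We have not determined it. The order $\sqrt n$ in Corollary~\ref{cor:sqrt} is optimal by the examples of~\cite{AFGKS}, but we do not know the best constants there either.

\end{document}
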